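\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brd}{Brd}
\DeclareMathOperator{\abrd}{abrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fe}{Fe}

\begin{document}

\title[Brauer $p$-dimension of finite extensions]{On the Brauer $p$-dimension of finite extensions of fields of characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a field of characteristic $p>0$ whose finite separable extensions have Brauer $p$-dimension at most $c$. This paper shows that every finite extension $L$ of $E$ satisfies $\Brd_p(L)\le \min_{j\ge 1}(cj+d_j)$, where $p^{d_j}=[EL^{p^{j-1}}\colon EL^{p^j}]$. For each $c\ge 1$, it constructs a field $E$ over which every $L$ attains this bound. In particular, index can equal exponent over all finite separable extensions of a field, while the Brauer $p$-dimensions of its finite purely inseparable extensions are unbounded. Henselian fields behave differently: if the completion has $p$-rank $r$, then every finite extension has Brauer $p$-dimension $r-1$ or $r$.
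\end{abstract}

\maketitle

\section{\bf Introduction}

The Schur index of a central simple algebra divides a power of its exponent, and the period-index problem asks which power is needed over a given field $E$. For a prime $p$, the answer is recorded by the Brauer $p$-dimension $\Brd_p(E)$ (cf. \cite{ABGV}, Sect.~4). This is the infimum of the integers $n\ge 0$ such that $\ind(\alpha)\mid \exp(\alpha)^n$ for all $p$-primary classes $\alpha\in\Br(E)$. Upper bounds are usually proved by induction on the exponent, and each step of the induction replaces $E$ by a finite extension. One therefore needs bounds that are uniform over finite extensions.

Two invariants of this kind are in use. Chipchakov's absolute Brauer $p$-dimension $\abrd_p(E)$ is the supremum of $\Brd_p(L)$ over the finite \emph{separable} extensions $L/E$. Parimala and Suresh \cite{PS}, Bhaskhar and Haase \cite{BH} and Srimathy \cite{Sr} take the supremum over \emph{all} finite extensions. The two suprema coincide when $p\ne{\rm char}(E)$. For $p={\rm char}(E)$, their equality is stated in \cite{Ch2}, Lemma~4.1, under the hypothesis that $[E\colon E^p]<\infty$.

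Little is known about how much the Brauer $p$-dimension can grow in finite extensions. Fields with $\Brd_p(E)<\abrd_p(E)=\infty$ are constructed in \cite{Ch1} and \cite{Ch3}. They have characteristic different from $p$ and contain no primitive $p$-th root of unity. Whether such a field can contain this root is asked in \cite{Ch2}, (2.5), and again at the end of \cite{Ch4}, Sect.~6. In characteristic $p$, the fields provided by \cite{Ch3}, Theorem~2.1~(b), satisfy $\abrd_p(E)\le\Brd_p(E)+1$, and the following question seems to have remained open.

\begin{prob}\label{prob1.1}
Let $E$ be a field of characteristic $p>0$ with $\Brd_p(E)<\infty$, or even with $\abrd_p(E)<\infty$. Find whether the Brauer $p$-dimensions of the finite extensions of $E$ are bounded.
\end{prob}

Examples in this subject usually come from valuation theory, and the main theorem of \cite{Ch4} indicates why that source fails here. It states that a Henselian discrete valued field $K$, whose residue field has characteristic $p$ and $p$-rank $n$, satisfies $\Brd_p(K)\ge n$. Thus the invariant which permits large indices over extensions of $K$ already forces them over $K$. The matching upper bound $n+1$, conjectured in \cite{BH}, is proved in \cite{Ch4} for ${\rm char}(K)=p$, and in \cite{Sr} for complete fields of characteristic zero and odd $p$.

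This paper answers Problem \ref{prob1.1} in the negative, even for absolutely stable fields, i.e. fields over whose finite separable extensions the index always equals the exponent. Hence one of the two invariants above can be $1$ while the other is infinite. More precisely, we find the best possible bound on $\Brd_p(L)$ in terms of $\abrd_p(E)$ and the inseparability of $L/E$. We also extend the characteristic $p$ case of the bounds in \cite{Ch4} to Henselian fields of arbitrary rank and defect, which shows that no Henselian field can serve as a counterexample. The corresponding question for separable extensions, including \cite{Ch2}, (2.5), is not settled here (see Problem \ref{prob7.4}).

\par\vskip0.6truecm\noindent
{\bf Basic notation used in the paper}

\begin{itemize}
\item $\mathbb N$ is the set of positive integers, $p$ is a fixed prime, and $\nu_p$ is the $p$-adic valuation of $\mathbb Z$.
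\item For a field $E$, $E_{\rm sep}$ is a separable closure and $\Fe(E)$ is the set of finite subextensions of $E_{\rm sep}/E$. The $p$-primary part of $\Br(E)$ is $\Br(E)_p$, and ${}_p\!\Br(E)$ is the subgroup killed by $p$.
\item For $\alpha\in\Br(E)_p$, we put $\ell(\alpha)=\nu_p(\ind(\alpha))$. The image of $\alpha$ over an extension $R$ of $E$ is $\alpha_R$.
\item If ${\rm char}(E)=p$, $a\in E$ and $b\in E^*$, then $[a,b)$ is the class of the cyclic algebra with generators $u,z$ and relations $u^p-u=a$, $z^p=b$, $zu=(u+1)z$. The $p$-rank of $E$ is the number $r\le\infty$ with $[E\colon E^p]=p^r$.
\item For a finite extension $L/E$ in characteristic $p$, we put $L_j=EL^{p^j}$, so that $L=L_0\supseteq L_1\supseteq\cdots$. The integers $d_j=d_j(L/E)$, $j\in\mathbb N$, are defined by $[L_{j-1}\colon L_j]=p^{d_j}$. They vanish for large $j$, and they all vanish if and only if $L/E$ is separable.
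\item $\Phi\colon\Br(L_j)\to\Br(L_{j+1})$ is scalar extension along the field embedding $L_j\to L_{j+1}$, $x\mapsto x^p$. Thus $\Phi^j\alpha\in\Br(L_j)$ for $\alpha\in\Br(L)$.
\end{itemize}

\section{\bf Statement of the main result}

Let $L/E$ be a finite extension of fields of characteristic $p$, let $\alpha\in\Br(L)_p$, and fix $c\in\mathbb N$. Put
\begin{equation}\label{eq2.1}
B_c(L/E)=\min_{j\ge1}\bigl(cj+d_j(L/E)\bigr),\qquad
\rho_c(\alpha)=\min_{j\ge0}\bigl(cj+\ell(\Phi^j\alpha)\bigr).
\end{equation}
Like $\Phi$, the number $\rho_c(\alpha)$ depends on the ground field $E$. The main result of the paper is the following.

\begin{theo}\label{theo2.1}
Let $c\in\mathbb N$.

{\rm (a)} If $E$ is a field of characteristic $p$ with $\abrd_p(E)\le c$, then $\abrd_p(L)\le B_c(L/E)$ for every finite extension $L/E$.

{\rm (b)} Every field $F$ of characteristic $p$ has a regular extension $E$, such that $\abrd_p(E)=c$ and
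$$\Brd_p(L)=\abrd_p(L)=B_c(L/E)$$
for every finite extension $L/E$. This value is attained by a class of exponent $p$.

{\rm (c)} The field $E$ in {\rm (b)} can be chosen so that $\ell(\alpha_{\Lambda E})=\rho_c(\alpha)$, for every finite extension $\Lambda/F$ and every $\alpha\in\Br(\Lambda)_p$.
\end{theo}

For example, over the field $E$ in (b), every inseparable extension of degree $p$ has Brauer $p$-dimension $c+1$. Part (c) is optimal as well: by Lemma \ref{lemm4.1}~(b), no regular extension of $F$ with $\abrd_p\le c$ leaves any $\alpha$ with a larger index. The case $c=1$ solves Problem \ref{prob1.1}.

\begin{coro}\label{coro2.2}
For each prime $p$, there are an absolutely stable field $E$ of characteristic $p$ and purely inseparable extensions $E=E^{(1)}\subset E^{(2)}\subset\cdots$ with the following properties:

{\rm (a)} $[E^{(n)}\colon E]=p^{n(n-1)/2}$, and $E^{(n)}$ is the centre of a division algebra of exponent $p$ and degree $p^n$;

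{\rm (b)} The union of the fields $E^{(n)}$ has infinite Brauer $p$-dimension.

\noindent
No extension of degree less than $p^{n(n-1)/2}$ of an absolutely stable field of characteristic $p$ is the centre of an algebra as in {\rm (a)}.
\end{coro}

The field $E$ in Theorem \ref{theo2.1}~(b) is the union of a tower of function fields, as in Merkurjev's construction of fields with prescribed $u$-invariant \cite{Me} (see \cite{MTW} for characteristic $2$). A typical step of the tower lowers to at most $p^c$ the index of one class of exponent $p$, defined over a separable extension. We have to show that the classes over inseparable extensions survive all these steps.

Two observations achieve this. First, a step can lower $\ell(\alpha)$ only to $c+\delta(\alpha)$, where $\delta(\alpha)$ measures the distance from $\alpha$ to the $p$-torsion classes of separable origin (Lemma \ref{lemm5.1}). Secondly, $\Phi$ kills all such classes, including those created by earlier steps, so $\delta(\alpha)\ge\ell(\Phi\alpha)$. Consequently, the index of $\alpha$ is protected by that of $\Phi\alpha$, the latter by that of $\Phi^2\alpha$, and so on, with a gain of $p^c$ at each stage. In other words, $\rho_c(\alpha)$ is constant along the tower.

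Section 3 collects the facts that we need. Section 4 studies the sequence $\Phi^j\alpha$ and proves Theorem \ref{theo2.1}~(a). Section 5 contains the index reduction estimate, and Section 6 completes the proofs of Theorem \ref{theo2.1} and Corollary \ref{coro2.2}. Section 7 treats quadratic forms and valued fields, and states what remains open.

Brauer groups are written additively. Composita of algebraic extensions are taken in a fixed algebraic closure. If $E'/E$ is regular and $L/E$ is algebraic, then $LE'$ stands for the field $L\otimes_EE'$. We refer to \cite{P} and \cite{GS} for central simple algebras and Severi--Brauer varieties.

\section{\bf Preliminaries}

The following properties of the index are standard (see \cite{P}, Ch.~13 and Sect.~19.6; for (c), see also \cite{JW}, Theorem~5.15).

\begin{fact}\label{fact3.1}
Let $E$ be a field and $\alpha,\beta\in\Br(E)_p$.

{\rm (a)} We have $\ell(\alpha+\beta)\le\ell(\alpha)+\ell(\beta)$. For any extension $R/E$, $\ell(\alpha_R)\le\ell(\alpha)$, with equality if $R/E$ is purely transcendental or $R=E((t))$. If $R/E$ is finite, then $\ell(\alpha)\le\ell(\alpha_R)+\nu_p([R\colon E])$. Some field in $\Fe(E)$ of degree $\ind(\alpha)$ splits $\alpha$.

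{\rm (b)} If $E$ is a directed union of subfields, then $\alpha$ comes from a class over one of them. Any such class has the same index and exponent as $\alpha$ over all sufficiently large members of the union.

{\rm (c)} If $Z/E$ is cyclic of degree $p$ and $\sigma$ generates its Galois group, then $\ell(\alpha_{E(t)}+[(Z(t)/E(t),\sigma,t)])=\ell(\alpha_Z)+1$.
\end{fact}

From now on, all fields have characteristic $p$. We use the basic results on $p$-algebras (see \cite{A}, Ch.~VII, especially Theorem~28, and \cite{J}, Ch.~IV).

\begin{fact}\label{fact3.2}
{\rm (a)} The symbol $[a,b)$ is additive in $a$ and multiplicative in $b$. Moreover, $[a^p,b)=[a,b)$ and $[a,b^p)=0$.

{\rm (b)} A class in $\Br(E)$ is split by $E(b_1^{1/p},\dots,b_s^{1/p})$, where $b_i\in E^*$, if and only if it equals $\sum_i[a_i,b_i)$ for some $a_i\in E$.

{\rm (c)} The endomorphism $x\mapsto x^p$ of $E$ induces multiplication by $p$ on $\Br(E)$. Hence $E^{1/p^m}$ splits every class of exponent $p^m$, and $\Brd_p(E)$ is at most the $p$-rank of $E$.
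\end{fact}

The next lemma is contained in \cite{Ch2}, Lemma~4.1.

\begin{lemm}\label{lemm3.3}
We have $\abrd_p(E)\le c$ if and only if $\ell(\beta)\le c$ for all $M\in\Fe(E)$ and $\beta\in{}_p\!\Br(M)$.
\end{lemm}

\begin{proof}
Only sufficiency needs a proof. Let $\alpha\in\Br(M)$ have exponent $p^m>1$. Then $p^{m-1}\alpha$ is split by some $M'\in\Fe(M)$ of degree dividing $p^c$, and $\exp(\alpha_{M'})$ divides $p^{m-1}$. Induction on $m$ gives $\ell(\alpha)\le c+c(m-1)$.
\end{proof}

We also need the indices of two kinds of generic symbols.

\begin{lemm}\label{lemm3.4}
Let $N$ be a field, and let $s_i,t_i,a_i$, $i=1,\dots,n$, be independent variables over $N$.

{\rm (a)} If $\beta\in\Br(N)_p$ and the integers $k_i$ are prime to $p$, then
$\ell(\beta+\sum_i k_i[s_i,t_i))=\ell(\beta)+n$ over $N(s_1,t_1,\dots,s_n,t_n)$.

{\rm (b)} If $y_1,\dots,y_n\in N^*$ and $[N^p(y_1,\dots,y_n)\colon N^p]=p^d$, then
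$\ell(\sum_i[a_i,y_i))=d$ over $N(a_1,\dots,a_n)$.
\end{lemm}

\begin{proof}
(a): By induction, we may take $n=1$. We have $k_1[s_1,t_1)=[k_1s_1,t_1)$. The extension of $N(s_1)$ defined by $u^p-u=k_1s_1$ is $N(u)$, which is purely transcendental over $N$. Now apply Fact \ref{fact3.1}~(c) and (a).

(b): Adjoining the elements $y_i^{1/p}$ splits the class, so $\ell\le d$. Renumber so that $y_1,\dots,y_d$ are $p$-independent. Over $N(a_1,\dots,a_d)((a_{d+1}))\dots((a_n))$, the equations $u^p-u=a_i$, $i>d$, are solvable, so the corresponding symbols vanish. By Fact \ref{fact3.1}~(a), it therefore suffices to treat the case $n=d$.

Put $Z=N(z_1,\dots,z_d)$, where $z_i^p=y_i$. Let $\theta_i$ be the $N$-derivation of $Z$ with $\theta_i(z_i)=-z_i$ and $\theta_i(z_j)=0$ for $j\ne i$. These derivations commute, and $\theta_i^p=\theta_i$. Form the skew polynomial ring $W=Z[u_1,\dots,u_d]$, in which the $u_i$ commute and $u_iz=zu_i+\theta_i(z)$ for $z\in Z$. Comparison of leading terms shows that $W$ has no zero divisors. The elements $u_i^p-u_i$ are central and algebraically independent, so we may identify them with the $a_i$. Then $W$ is free of rank $p^{2d}$ over $N[a_1,\dots,a_d]$. Extending scalars to $N(a_1,\dots,a_d)$ gives a division algebra of degree $p^d$, whose class is $\sum_i[a_i,y_i)$.
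\end{proof}

\section{\bf The Frobenius sequence of a Brauer class}

The Frobenius map is a classical tool for $p$-algebras. It is used in \cite{Fl} and \cite{Bi} to obtain upper bounds on symbol length, and parts (b) and (c) of our next lemma are in the same spirit. Part (a) uses it to obtain a lower bound. For a finite extension $L/E$ and $\alpha\in\Br(L)_p$, define
\begin{equation}\label{eq4.1}
\delta(\alpha)=\min\bigl\{\nu_p([LM\colon L])+\ell(\alpha_{LM}+\beta_{LM})\bigr\},
\end{equation}
where $M$ runs over $\Fe(E)$ and $\beta$ runs over ${}_p\!\Br(M)$.

We shall repeatedly use the following remark. If $R/L$ is finite and separable, and $M$ is the separable closure of $E$ in $R$, then $R=LM$. Indeed, $R/LM$ is both separable and purely inseparable.

\begin{lemm}\label{lemm4.1}
Let $L/E$ be a finite extension and $\alpha\in\Br(L)_p$. Then:

{\rm (a)} $\delta(\alpha)\ge\ell(\Phi\alpha)$;

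{\rm (b)} If $\abrd_p(E)\le c$, then $\ell(\alpha)\le c+\ell(\Phi\alpha)$, and consequently $\ell(\alpha)=\rho_c(\alpha)$;

{\rm (c)} If $p\alpha=0$, then $\ell(\Phi^j\alpha)\le d_j(L/E)$ for every $j\in\mathbb N$.
\end{lemm}

\begin{proof}
Let $M\in\Fe(E)$. The extension $L_1M/L_1$ is separable and $L/L_1$ is purely inseparable, so they are linearly disjoint. Hence
\begin{equation}\label{eq4.2}
[LM\colon L]=[L_1M\colon L_1].
\end{equation}
Note also that $L_1M=M(LM)^p$. Let $\varphi\colon LM\to L_1M$ be the embedding $x\mapsto x^p$. Scalar extension along $\varphi$ sends $\alpha_{LM}$ to $(\Phi\alpha)_{L_1M}$.

(a): Let $\beta\in{}_p\!\Br(M)$. The restriction of $\varphi$ to $M$ is the Frobenius endomorphism of $M$, so scalar extension along $\varphi$ kills $\beta_{LM}$, by Fact \ref{fact3.2}~(c). Therefore
$$\ell(\alpha_{LM}+\beta_{LM})\ge\ell((\Phi\alpha)_{L_1M})\ge\ell(\Phi\alpha)-\nu_p([L_1M\colon L_1]).$$
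In view of \eqref{eq4.2}, this proves (a).

(b): Choose a separable splitting field of $\Phi\alpha$ of degree $\ind(\Phi\alpha)$ over $L_1$. Write it as $L_1M$, where $M$ is the separable closure of $E$ in it. Then $LM/M$ is purely inseparable, and scalar extension along $\varphi$ kills $\alpha_{LM}$. Equivalently, $\alpha_{LM}$ is split by $(L_1M)^{1/p}=LM^{1/p}$. By Fact \ref{fact3.2}~(b),
$$\alpha_{LM}=\sum_{i=1}^s[a_i,b_i),\quad\text{for some } a_i\in LM,\ b_i\in M^*.$$
For large $n$, all the elements $a_i^{p^n}$ lie in $M$. As $[a_i,b_i)=[a_i^{p^n},b_i)$, the class $\alpha_{LM}$ comes from ${}_p\!\Br(M)$. Thus $\ell(\alpha_{LM})\le c$, and \eqref{eq4.2} gives $\ell(\alpha)\le c+\ell(\Phi\alpha)$.

Applying this inequality to each extension $L_j/E$, we obtain $\ell(\alpha)\le cj+\ell(\Phi^j\alpha)$ for all $j\ge0$. Hence the minimum defining $\rho_c(\alpha)$ is attained at $j=0$.

(c): The composite of $L_{j-1}\to L_j$, $x\mapsto x^p$, with the inclusion $L_j\subseteq L_{j-1}$ is the Frobenius endomorphism of $L_{j-1}$. Thus $(\Phi^j\alpha)_{L_{j-1}}=p\,\Phi^{j-1}\alpha=0$. So $\Phi^j\alpha$ is split by an extension of degree $p^{d_j}$.
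\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2.1} {\rm (a)}]
By Lemma \ref{lemm4.1}~(b) and (c), $\ell(\alpha)\le B_c(R/E)$ whenever $R/E$ is finite and $\alpha\in{}_p\!\Br(R)$. Suppose that $R\in\Fe(L)$, and write $R=LM$ with $M\in\Fe(E)$. Since $M=EM^{p^j}$, we have $R_j=L_jM$. Linear disjointness, as in \eqref{eq4.2}, now gives $d_j(R/E)=d_j(L/E)$ for all $j$. Therefore $B_c(R/E)=B_c(L/E)$, and the assertion follows from Lemma \ref{lemm3.3}.
\end{proof}

All our constructions are compatible with a regular extension $E'/E$ of the ground field. Namely, for the finite extension $LE'/E'$,
\begin{equation}\label{eq4.3}
\begin{gathered}
(LE')_j=L_jE',\qquad d_j(LE'/E')=d_j(L/E),\\
\Phi^j(\alpha_{LE'})=(\Phi^j\alpha)_{L_jE'}.
\end{gathered}
\end{equation}
The number $\rho_c(\alpha_{LE'})$ is always computed relative to $E'$. The next lemma shows that a generic class attains all the bounds of Lemma \ref{lemm4.1}~(c).

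\begin{lemm}\label{lemm4.2}
For every finite extension $L/E$ and $c\in\mathbb N$, there are a purely transcendental extension $E'/E$ and a class $\alpha\in{}_p\!\Br(LE')$ with $\rho_c(\alpha)=B_c(L/E)$.
\end{lemm}

\begin{proof}
Write $L=E(y_1,\dots,y_m)$ with $y_i\ne0$. Obtain $E'$ by adjoining to $E$ independent variables $z_1,\dots,z_c$ and $a_1,\dots,a_{m+c}$, and put
$$\alpha=\sum_{i=1}^m[a_i,y_i)+\sum_{i=1}^c[a_{m+i},z_i).$$
Since $L^p\subseteq L_1$ and $L=L_1(y_1,\dots,y_m)$, at least $d_1$ of the $y_i$ are $p$-independent in $L$. Together with $z_1,\dots,z_c$, they are $p$-independent in $L(z_1,\dots,z_c)$. Hence $\ell(\alpha)\ge c+d_1$, by Lemma \ref{lemm3.4}~(b).

Let $j\ge1$. The $a_i$ and $z_i$ lie in $L_jE'$, so Fact \ref{fact3.2}~(a) gives
$\Phi^j\alpha=\sum_{i=1}^m[a_i,y_i^{p^j})$. Extracting $p$-th roots, we find that
$$[L_j^p(y_1^{p^j},\dots,y_m^{p^j})\colon L_j^p]=[L_j(y_1^{p^{j-1}},\dots,y_m^{p^{j-1}})\colon L_j]=[L_{j-1}\colon L_j].$$
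Thus $\ell(\Phi^j\alpha)=d_j$, again by Lemma \ref{lemm3.4}~(b). The lemma now follows from \eqref{eq2.1}.
\end{proof}

\section{\bf Lowering the index over a separable extension}

This section provides the basic step of our tower. Index reduction formulae for Severi--Brauer varieties and their Weil restrictions are due to Schofield and Van den Bergh \cite{SV} and to Saltman \cite{Sa}; see \cite{MPW} for the general theory. We need only a lower bound of this type, and we prove it directly.

\begin{lemm}\label{lemm5.1}
Let $E$ be a field, $R\in\Fe(E)$, $\eta\in{}_p\!\Br(R)$ and $c\in\mathbb N$. There is a regular extension $E'/E$ such that:

{\rm (a)} $\ell(\eta_{RE'})\le c$;

{\rm (b)} $\ell(\alpha_{LE'})\ge\min\{\ell(\alpha),\,c+\delta(\alpha)\}$, for every finite extension $L/E$ and every $\alpha\in\Br(L)_p$.
\end{lemm}

\begin{proof}
We proceed in four steps.

\smallskip
Step 1. \emph{The field $E'$.} Fix a basis $e_1,\dots,e_n$ of $R$ over $E$. Let $P$ be the rational function field over $E$ in the variables $s_{i\mu},t_{i\mu}$, where $1\le i\le c$ and $1\le\mu\le n$. In $RP$, put $s_i=\sum_\mu e_\mu s_{i\mu}$ and $t_i=\sum_\mu e_\mu t_{i\mu}$. Choose a central simple $RP$-algebra $C$, of degree $N\ge2$, with
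$$[C]=\eta_{RP}-\sum_{i=1}^c[s_i,t_i).$$
Let $Y$ be the Severi--Brauer variety of left ideals of dimension $N$ in $C$. The tautological bundle $\mathcal T$ on $Y$ is a sheaf of left $C$-modules, which becomes $\mathcal O(-1)^{\oplus N}$ over a separable closure. Since $p[C]=0$, the line bundle $\mathcal O(-p)$ is defined on $Y$ (cf. \cite{GS}, Sect.~5.4).

Let $X$ be the Weil restriction of $Y$ from $RP$ to $P$. It is smooth, projective and geometrically integral, so $E'=P(X)$ is regular over $E$. The generic point of $X$ gives an $RE'$-point of $Y$. Hence $RE'$ splits $C$, and $\eta_{RE'}$ is a sum of $c$ symbols. This proves (a).

\smallskip
Step 2. \emph{The index as a sum of Euler characteristics.} Let $L$ and $\alpha$ be as in (b), and let $D$ be a central division $L$-algebra of class $\alpha$. Put $K=LP$, so that $LE'=K(X)$. Fix a separable closure $K_{\rm sep}\supseteq E_{\rm sep}$, with Galois group $G$ over $K$. The group $G$ acts on the set $\Sigma$ of $E$-embeddings of $R$ in $E_{\rm sep}$. Write $C_\sigma$, $Y_\sigma$ and $\mathcal T_\sigma$ for the conjugates of $C$, $Y$ and $\mathcal T$ by $\sigma\in\Sigma$.

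Over $K_{\rm sep}$, the variety $X$ is the product of the projective spaces $Y_\sigma\cong\mathbb P^{N-1}$. Its line bundles are the $\mathcal O(k)$, $k=(k_\sigma)\in\mathbb Z^\Sigma$, and $G$ acts on their classes by permuting the coordinates.

Let $V$ be a simple left module over $D\otimes_LK(X)$. Its dimension over $K(X)$ is $\deg(D)\ind(\alpha_{LE'})$. A nonzero vector of $V$ generates a coherent sheaf $\mathcal F$ of $D\otimes_L\mathcal O_{X_K}$-modules with generic fibre $V$. Put
$$h(k)=\chi(X_{K_{\rm sep}},\mathcal F\otimes\mathcal O(-k)).$$
As $\mathcal F$ is defined over $K$, the function $h$ is constant on $G$-orbits.

Choose a $K_{\rm sep}$-point of $X$ at which $\mathcal F$ is locally free. It is cut out by $N-1$ linear forms on each factor. Tensoring the resulting Koszul complex with $\mathcal F$ and taking Euler characteristics, we obtain
\begin{equation}\label{eq5.1}
\deg(D)\ind(\alpha_{LE'})=\sum_{k\in\{0,\dots,N-1\}^\Sigma}\ \Bigl(\prod_{\sigma\in\Sigma}(-1)^{k_\sigma}\binom{N-1}{k_\sigma}\Bigr)h(k).
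\end{equation}
The coefficients are also constant on $G$-orbits. Thus the right side is an integral linear combination of the numbers $[G\colon G_k]\,h(k)$, where $G_k$ is the stabilizer of $k$. It suffices to prove, for each $k$ occurring in \eqref{eq5.1}, that
\begin{equation}\label{eq5.2}
\nu_p([G\colon G_k]\,h(k))-\nu_p(\deg(D))\ge\min\{\ell(\alpha),\,c+\delta(\alpha)\}.
\end{equation}

\smallskip
Step 3. \emph{Divisibility of $h(k)$.} Fix $k$. Put $S=\{\sigma\in\Sigma\colon p\nmid k_\sigma\}$ and $m=|S|$. The group $G_k$ preserves $S$. Let $H$ be the kernel of its action on $S$; then $[G_k\colon H]$ divides $m!$. The action of $G$ on $\Sigma$ factors through the Galois group of $LE_{\rm sep}/L$. Hence the fixed field of $H$ has the form $K'=LMP$, where $M\in\Fe(E)$ contains $\sigma(R)$ for all $\sigma\in S$. Moreover, $[G\colon H]=[LM\colon L]$.

For $\sigma\in S$, the projection $\pi_\sigma\colon X\to Y_\sigma$ is defined over $K'$. For $\sigma\notin S$, it is defined over $K'\sigma(R)$. So is the line bundle $\pi_\sigma^*\mathcal O(-k_\sigma)$, because $p\mid k_\sigma$. Take the norm of this line bundle to $X_{K'}$, for one $\sigma$ in each $H$-orbit of $\Sigma\setminus S$, and let $\mathcal N$ be the tensor product of these norms. Now put
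$$\mathcal J=\mathcal N\otimes\bigotimes_{\sigma\in S}\pi_\sigma^*\mathcal T_\sigma^{\otimes k_\sigma},\qquad
B=\bigotimes_{\sigma\in S}C_\sigma^{\otimes k_\sigma},$$
with scalars extended to $K'$. Then $\mathcal J$ is a sheaf of left $B$-modules on $X_{K'}$. Over $K_{\rm sep}$, it becomes a direct sum of $\deg(B)$ copies of $\mathcal O(-k)$.

Each space $H^i(X_{K'},\mathcal F\otimes\mathcal J)$ is a module over the central simple $K'$-algebra $D\otimes_LB$. Its dimension is therefore divisible by $\deg(D)\deg(B)\ind(D\otimes_LB)$. The alternating sum of these dimensions is $\deg(B)h(k)$, so
\begin{equation}\label{eq5.3}
\nu_p(h(k))-\nu_p(\deg(D))\ge\ell(\alpha_{K'}+[B]).
\end{equation}

\smallskip
Step 4. \emph{Conclusion.} Put $\beta=\sum_{\sigma\in S}k_\sigma\,\sigma(\eta)_M\in{}_p\!\Br(M)$. Then
$$[B]=\beta_{K'}-\sum_{\sigma\in S}\sum_{i=1}^ck_\sigma[\sigma(s_i),\sigma(t_i)).$$
Since $R/E$ is separable, the rows $(\sigma(e_1),\dots,\sigma(e_n))$, $\sigma\in S$, are linearly independent. Hence the $2cm$ linear forms $\sigma(s_i),\sigma(t_i)$ extend to a system of algebraically independent generators of $K'$ over $LM$. By Lemma \ref{lemm3.4}~(a),
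$$\ell(\alpha_{K'}+[B])=cm+\ell(\alpha_{LM}+\beta_{LM}).$$
Together with \eqref{eq5.3}, this shows that the left side of \eqref{eq5.2} is at least
$$cm-\nu_p(m!)+\nu_p([LM\colon L])+\ell(\alpha_{LM}+\beta_{LM}).$$
If $m=0$, then $\beta=0$, and this number is at least $\ell(\alpha)$, by Fact \ref{fact3.1}~(a). If $m\ge1$, then $cm-\nu_p(m!)\ge cm-(m-1)\ge c$, so the number is at least $c+\delta(\alpha)$, by \eqref{eq4.1}. This proves \eqref{eq5.2}, and with it the lemma.
\end{proof}

\section{\bf Proof of Theorem \ref{theo2.1}}

Part (a) was proved in Section 4. Fix $c\in\mathbb N$.

\medskip\noindent
{\bf Definition.} A regular extension $E'/E$ is called \emph{conservative} if $\rho_c(\alpha_{LE'})=\rho_c(\alpha)$, for every finite extension $L/E$ and every $\alpha\in\Br(L)_p$.

\medskip
The inequality $\rho_c(\alpha_{LE'})\le\rho_c(\alpha)$ holds for every regular extension, by \eqref{eq4.3}.

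\begin{lemm}\label{lemm6.1}
{\rm (a)} Purely transcendental extensions are conservative, and so are the extensions given by Lemma \ref{lemm5.1}.

{\rm (b)} If $E''/E'$ and $E'/E$ are conservative, then so is $E''/E$. The union of a chain of conservative extensions of $E$ is conservative over $E$.
\end{lemm}

\begin{proof}
(a): Purely transcendental extensions preserve all indices. Let $E'$ be as in Lemma \ref{lemm5.1}. Apply part (b) of that lemma to the class $\Phi^j\alpha$ over $L_j$, and then use Lemma \ref{lemm4.1}~(a). We obtain
$$\ell((\Phi^j\alpha)_{L_jE'})\ge\min\{\ell(\Phi^j\alpha),\ c+\ell(\Phi^{j+1}\alpha)\}.$$
After adding $cj$, both terms on the right are at least $\rho_c(\alpha)$. This holds for every $j\ge0$, so $\rho_c(\alpha_{LE'})\ge\rho_c(\alpha)$.

(b): Transitivity is clear, and the union of a chain of regular extensions is regular. Suppose that $cj+\ell(\Phi^j\alpha)$ becomes smaller than $\rho_c(\alpha)$ over the union, for some $j$. By Fact \ref{fact3.1}~(b), the same happens over a member of the chain, which is a contradiction.
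\end{proof}

\begin{lemm}\label{lemm6.2}
Every field $F$ has a conservative extension $F^+$ such that:

{\rm (a)} $\ell(\eta_{RF^+})\le c$, for all $R\in\Fe(F)$ and $\eta\in{}_p\!\Br(R)$;

{\rm (b)} For each finite extension $\Lambda/F$, there is $\alpha\in{}_p\!\Br(\Lambda F^+)$ with $\rho_c(\alpha)=B_c(\Lambda/F)$.
\end{lemm}

\begin{proof}
Consider the set consisting of all pairs $(R,\eta)$ as in (a) and all finite extensions $\Lambda$ of $F$ in a fixed algebraic closure. Well-order this set, and construct a chain of fields by transfinite induction, starting from $F$ and taking unions at limit stages.

Let $F'$ be the field reached at some stage. If the next item is $(R,\eta)$, apply Lemma \ref{lemm5.1} to $F'$, $RF'$ and $\eta_{RF'}$. If it is $\Lambda$, apply Lemma \ref{lemm4.2} to $\Lambda F'/F'$. By Lemma \ref{lemm6.1}, the union $F^+$ of the chain is conservative over each of its members. Property (a) holds because indices cannot increase later in the chain. Property (b) follows from \eqref{eq4.3} and the preservation of $\rho_c$.
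\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2.1} {\rm (b)} and {\rm (c)}]
Put $F^{[0]}=F$ and $F^{[n+1]}=(F^{[n]})^+$, and let $E$ be the union of these fields. By Lemma \ref{lemm6.1}~(b), $E$ is conservative over every $F^{[n]}$.

Every finite extension of $E$ has the form $\Lambda E$, for some $n$ and some finite extension $\Lambda/F^{[n]}$. If it is separable over $E$, then $\Lambda$ is separable over $F^{[n]}$. By Fact \ref{fact3.1}~(b), any given class in ${}_p\!\Br(\Lambda E)$ comes from ${}_p\!\Br(\Lambda)$, after enlarging $n$ and extending $\Lambda$ accordingly. Lemmas \ref{lemm6.2}~(a) and \ref{lemm3.3} now give $\abrd_p(E)\le c$.

By Lemma \ref{lemm4.1}~(b), it follows that $\ell=\rho_c$ on the $p$-primary classes over all finite extensions of $E$. As $E/F$ is conservative, this proves (c).

Now let $L=\Lambda E$, with $\Lambda/F^{[n]}$ finite. Lemma \ref{lemm6.2}~(b) provides a class $\alpha\in{}_p\!\Br(\Lambda F^{[n+1]})$ for which
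$$\ell(\alpha_L)=\rho_c(\alpha_L)=\rho_c(\alpha)=B_c(\Lambda/F^{[n]})=B_c(L/E).$$
This number is positive, so $\alpha_L$ has exponent $p$. Hence $\Brd_p(L)\ge B_c(L/E)$, and part (a) gives $\Brd_p(L)=\abrd_p(L)=B_c(L/E)$. Taking $L=E$, we obtain $\abrd_p(E)=c$. Theorem \ref{theo2.1} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro2.2}]
Let $F$ be the rational function field over $\mathbb F_p$ in the variables $a_i,b_i$, $i\in\mathbb N$. Put $y_i=b_i^{1/p^{i-1}}$ and
$$\Lambda^{(n)}=F(y_1,\dots,y_n),\qquad \alpha_m=\sum_{i=1}^m[a_i,y_i).$$
Then $[\Lambda^{(n)}\colon F]=p^{n(n-1)/2}$. Regard $\alpha_m$ as a class over $\Lambda^{(n)}$, for any $n\ge m$. If $i\le j$, then $y_i^{p^j}\in F^p$, so
$$\Phi^j\alpha_m=\sum_{j<i\le m}[a_i,y_i^{p^j}).$$
The field $(\Lambda^{(n)})_j$ is a rational function field over $\mathbb F_p$, and the entries of these symbols are among its variables. Lemma \ref{lemm3.4}~(a) gives $\ell(\Phi^j\alpha_m)=\max\{m-j,0\}$. Therefore $\rho_1(\alpha_m)=m$.

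Let $E'$ be the extension of $F$ given by Theorem \ref{theo2.1}~(b) and (c), with $c=1$. Then $\alpha_m$ has index $p^m$ over $\Lambda^{(n)}E'$, for all $n\ge m$. Let $E$ be the fixed field of a Sylow pro-$p$-subgroup of the absolute Galois group of $E'$. By Fact \ref{fact3.1}~(b), $\abrd_p(E)\le1$. The Brauer groups of the fields in $\Fe(E)$ are $p$-primary, so $E$ is absolutely stable.

Put $E^{(n)}=\Lambda^{(n)}E$. As $E/F$ is separable, $[E^{(n)}\colon E]=p^{n(n-1)/2}$. The field $E^{(n)}$ is a union of extensions of $\Lambda^{(n)}E'$ of degrees prime to $p$. Hence $\alpha_m$ has index $p^m$ over every $E^{(n)}$ with $n\ge m$, and so also over their union. This proves (a) and (b).

Finally, suppose that a finite extension of an absolutely stable field carries a class of exponent $p$ and index $p^n$. By Theorem \ref{theo2.1}~(a), its invariants satisfy $d_j\ge n-j$ for all $j$. Its degree is then at least $p^{d_1+\dots+d_{n-1}}\ge p^{n(n-1)/2}$.
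\end{proof}

\section{\bf Open problems and further results}

We first give an application to quadratic forms. For a field $L$ of characteristic $2$, let $u(L)$ be the supremum of the dimensions of its anisotropic nonsingular quadratic forms.

\begin{prop}\label{prop7.1}
There is a field $E$ of characteristic $2$, such that $u(M)\le8$ for all $M\in\Fe(E)$, whereas $u$ is unbounded on the finite purely inseparable extensions of $E$.
\end{prop}

\begin{proof}
Take $E$ as in Corollary \ref{coro2.2}, with $p=2$. No $M\in\Fe(E)$ admits a biquaternion division algebra, i.e. each $M$ is a linked field. Chapman and Dolphin \cite{CD} prove that a linked field of characteristic $2$ has $u$-invariant $0$, $2$, $4$ or $8$.

The class $\alpha_n$ over $E^{(n)}$ is the Clifford invariant of an orthogonal sum of quaternion norm forms. Let $2m$ be the dimension of the anisotropic part of this sum. That part has trivial Arf invariant, so its Clifford algebra has index at most $2^{m-1}$. Since $\ind(\alpha_n)=2^n$, we obtain $u(E^{(n)})\ge2n+2$.
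\end{proof}

We turn to valued fields. As explained in \cite{Ch4}, (1.1), the Brauer $p$-dimension of a Henselian field of characteristic $p$ is not determined by its residue field and value group. The next result shows that, up to an error of $1$, it is the $p$-rank of the completion. Part (b) extends \cite{Ch4}, Proposition~7.1. Part (a) extends \cite{Ch2}, Lemma~4.2~(b), where the lower bound counts only the contributions of the residue field and the value group. We take the defect into account by constructing division algebras as small deformations of a commutative field.

\begin{theo}\label{theo7.2}
Let $K$ be a field of characteristic $p$ with a nontrivial Krull valuation $v$, and let $r\le\infty$ be the $p$-rank of its completion $K_v$.

{\rm (a)} For each $n\in\mathbb N$ with $n<r$, there is a central division $K$-algebra of exponent $p$ and degree $p^n$.

{\rm (b)} If $v$ is Henselian, then $r-1\le\Brd_p(L)\le r$ for every finite extension $L/K$. In particular, $\Brd_p(K)=\infty$ if and only if $r=\infty$.
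\end{theo}

\begin{proof}
We use the following fact (see \cite{Bo}, Ch.~VI, \S5). Over a complete, nontrivially valued field, a finite-dimensional subspace of a Hausdorff topological vector space is closed and carries the product topology.

(a): The subfield $K_v^p$ is complete. If $K_v^p(K)$ had degree at most $p^n$ over $K_v^p$, it would be closed and dense in $K_v$, contrary to $n<r$. Hence there are $x_0,\dots,x_n\in K$ that are $p$-independent in $K_v$.

For $\lambda=(\lambda_1,\dots,\lambda_n)\in K^n$, put
$$f_\lambda(T)=\prod_{m\in\mathbb F_p^n}\Bigl(T-\sum_{i=1}^n m_i\lambda_i\Bigr)-x_0,\qquad Q_\lambda=K[T]/(f_\lambda).$$
The translations $T\mapsto T+\lambda_i$ induce commuting automorphisms $\tau_i$ of $Q_\lambda$, with $\tau_i^p=1$. Define $A_\lambda=\bigoplus_IQ_\lambda z^I$, where $I\in\{0,\dots,p-1\}^n$, by the relations
$$z_iz_j=z_jz_i,\qquad z_i^p=x_i,\qquad z_iq=\tau_i(q)z_i\quad(q\in Q_\lambda).$$
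The monomials $T^jz^I$, $0\le j<p^n$, form a $K$-basis of $A_\lambda$, and the structure constants in this basis are polynomials in $\lambda$. If the $\lambda_i$ are linearly independent over $\mathbb F_p$, then $Q_\lambda$ is a Galois $K$-algebra with group $(\mathbb Z/p\mathbb Z)^n$. In that case $A_\lambda$ is a tensor product of $n$ cyclic algebras of degree $p$. On the other hand,
$$Z=A_0\otimes_KK_v=K_v(x_0^{1/p^n},x_1^{1/p},\dots,x_n^{1/p})$$
is a field, by $p$-independence.

Use the monomial basis to identify each $A_\lambda\otimes_KK_v$ with $Z$ as a vector space. For $u\in Z$, let $\|u\|$ be the least value of a coordinate of $u$. Let $w$ be the extension of $v$ to $Z$. The functions $w$ and $\|\cdot\|$ define the same topology. Hence there are $\gamma_1,\gamma\in v(K^*)$ such that
$$w(u)>\gamma_1\ \Rightarrow\ \|u\|>0,\qquad\qquad \|u\|>\gamma\ \Rightarrow\ w(u)>2\gamma_1.$$
If $\|u\|=\|u'\|=0$, then the product in $Z$ satisfies $w(uu')\le2\gamma_1$, whence $\|uu'\|\le\gamma$.

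Take $\lambda_i=\pi^i$, where $\pi\in K^*$ and $v(\pi)>0$. These elements are linearly independent over $\mathbb F_p$. For $v(\pi)$ large enough, the structure constants of $A_\lambda$ and $A_0$ differ by elements of value greater than $\gamma$. The product of $u$ and $u'$ in $A_\lambda\otimes_KK_v$ is then nonzero. Every nonzero vector is a scalar multiple of one with $\|u\|=0$, so $A_\lambda$ has no zero divisors. This proves (a).

(b): The field $K_vL$ is dense in $L_v$ and finite over $K_v$, so it equals $L_v$. Thus $L_v$ also has $p$-rank $r$, and the lower bound follows from (a).

Let $D$ be a central division $L$-algebra of $p$-power degree. Since $L$ is Henselian, its valuation extends to $D$ (see \cite{TW}, Sect.~1.2.2). The simple algebra $D\otimes_LL_v$ embeds in the completion of $D$, so it is a division algebra. By Fact \ref{fact3.2}~(c), $\deg(D)\le\exp(D\otimes_LL_v)^r\le\exp(D)^r$ when $r<\infty$.
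\end{proof}

\begin{rema}\label{rema7.3}
Let $E$ be as in Corollary \ref{coro2.2}. Its $p$-rank is infinite, but by Theorem \ref{theo7.2}~(a), its completion at any nontrivial valuation has $p$-rank at most $2$. The same then holds for the completions of $E^{(n)}$. So the class $\alpha_n$ has index $p^n$ over $E^{(n)}$, and index at most $p^2$ over each of these completions.
\end{rema}

Our lower bounds depend on inseparability in an essential way. If $L/E$ is separable, then $\Phi$ is multiplication by $p$, and Lemma \ref{lemm4.1}~(a) says nothing about classes of exponent $p$. The following problem therefore remains open, as does its counterpart \cite{Ch2}, (2.5), for fields containing a primitive $p$-th root of unity.

\begin{prob}\label{prob7.4}
Find whether there is a field $E$ of characteristic $p$ with $\Brd_p(E)<\infty$ and $\abrd_p(E)=\infty$.
\end{prob}

By Theorem \ref{theo7.2}~(b), such a field cannot have a nontrivial Henselian valuation.

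\end{document}
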